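\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algo}{Algorithm}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Xr}{X^{\mathrm{ref}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The sharp rate in the continuous time limit of the EnKF]{On the sharp rate in the continuous time limit of the Ensemble Kalman Filter}
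\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the Ensemble Kalman Filter with perturbed observations converges to the Ensemble Kalman-Bucy Filter as the stepsize $h$ tends to zero. For a Lipschitz drift, a bounded Lipschitz observation map and $M$ ensemble members, the $L^q$ error is at most of order
\[
\sqrt h+\exp\big(-cM(\log\log(1/h))^2\big),
\]
with constants independent of $h$ and $M$. No weight, stopping time or exponential moment condition on the filter is involved. A scalar signal with an analytic observation map shows that both terms are necessary, up to the value of $c$. Hence for a fixed ensemble size there is in general no polynomial rate, while the order $\frac12$ is recovered once $M$ exceeds a multiple of $\log(1/h)/(\log\log(1/h))^2$. For unbounded Lipschitz observation maps we prove a corresponding upper bound for the truncated error.
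\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper is concerned with the size of the error made when the Ensemble Kalman Filter (EnKF) is replaced by its continuous time limit. The filter estimates a hidden signal in $\R^d$,
\begin{equation}\label{signal}
\dd \Xr_t=f(\Xr_t)\,\dd t+Q^{\frac12}\dd W_t,
\end{equation}
from observations in $\R^p$,
\begin{equation}\label{obs}
\dd Y_t=g(\Xr_t)\,\dd t+C^{\frac12}\dd V_t,
\end{equation}
by means of $M$ interacting particles. In the classical algorithm \cite{BLE} each particle assimilates its own randomly perturbed copy of the data. As the time $h$ between two updates shrinks, one is led (see \cite{KLS}) to the Ensemble Kalman-Bucy Filter (EnKBF)
\begin{equation}\label{enkbf}
\dd X^{(i)}_t=f\big(X^{(i)}_t\big)\dd t+Q^{\frac12}\dd W^{(i)}_t+K(X_t)\Big(\dd Y_t+C^{\frac12}\dd V^{(i)}_t-g\big(X^{(i)}_t\big)\dd t\Big),
\end{equation}
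$i=1,\dots,M$. The gain $K(X_t)$ is the empirical covariance of the particles and their images under $g$, multiplied by $C^{-1}$. It is not globally Lipschitz, even when $g$ is smooth and bounded.

\smallskip\noindent
Lange and Stannat \cite{LS} proved this limit for bounded Lipschitz $f$ and $g$. Writing $X^{(i),a}_{\eta(t)}$ for the most recent output of the EnKF, they showed that
\begin{equation}\label{LSbound}
\sup_{t\le T}\E\Big[\ee^{-2\int_0^tL(s)\dd s}\sum_{i=1}^M\big\|X^{(i),a}_{\eta(t)}-X^{(i)}_t\big\|^2\Big]=O(h^{2\gamma}),\qquad \gamma<\tfrac12,
\end{equation}
where $L$ is an increasing affine function of the ensemble variance. They deduced a polynomial rate without the weight under the condition
\begin{equation}\label{LScond}
\E\Big[\ee^{2\delta\int_0^TL(s)\dd s}\Big]<\infty\quad\text{for some }\delta>0,
\end{equation}
whose validity they left open. Lange \cite{L} later allowed unbounded Lipschitz $f$ and $g$ and obtained the mean-square order $h$ up to stopping times that bound the variances of both ensembles and the distance to the signal. The constant there depends on $M$ and on the stopping levels. For the related Ensemble Kalman Inversion, convergence in probability and, for linear forward maps, convergence of low moments were proved in \cite{BSWW}, following the model problem of \cite{BSW}. Filters without perturbed observations are treated in \cite{LS,LS2,L}.

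\smallskip\noindent
These results suggest that the mean-square error itself is $O(h)$. We show that this is false, and we find the correct rate. For bounded $g$ the error, measured in $L^q$ and averaged over the ensemble, is at most of order
\begin{equation}\label{rate}
\sqrt h+\exp\big(-cM(\log\log(1/h))^2\big),
\end{equation}
uniformly in $M$ (Theorem \ref{upper}). For $d=1$, $f=0$ and $g=(\tanh,\cos,\sin)$ it is also bounded from below by such an expression (Theorem \ref{lower}). The slow term cannot be avoided by any other algorithm using the same random numbers, and \eqref{LScond} fails in this example. We also prove \eqref{LSbound} with the endpoint $\gamma=\frac12$, and an estimate without stopping times for unbounded $g$ (Theorem \ref{lipschitz}).

\smallskip\noindent
The second term in \eqref{rate} arises as follows. The perturbed observations act on the ensemble variance as multiplicative noise of strength $M^{-1/2}$, so that the variance can reach a level $R$ with probability $\exp(-cM(\log R)^2)$. At that level errors can grow at an exponential rate that is a power of $R$. A variance that is a power of $\log(1/h)$ is therefore enough to lose all accuracy.

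\smallskip\noindent
Stochastic differential equations without a polynomial approximation rate were constructed in \cite{HHJ,JMY}, and in \cite{MY1} with coefficients whose derivatives grow at most linearly. Those equations were designed for the purpose, whereas here the equation is dictated by the filter. From this literature we take the reduction of a lower bound to a comparison of two solutions that differ in a Brownian bridge \cite{JMY,MY2}; the initial separation of the two solutions comes from an iterated integral, as in \cite{CC}. To amplify it we use a small power of their distance, as in the theory of moment Lyapunov exponents \cite{BS}, with a corrector in the spirit of the perturbed test function method \cite{PSV}. The upper bounds combine the exponential weight of \cite{LS} with localization as in \cite{HMS,L,BSWW}.

\smallskip\noindent
Sections \ref{sec:setting} and \ref{sec:algo} fix the assumptions and the algorithm. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. The a priori estimates on the continuous and the discrete ensemble are collected in Appendices \ref{app:cont} and \ref{app:disc}.

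\section{Setting}\label{sec:setting}

\noindent
Let $f:\R^d\to\R^d$ and $g:\R^d\to\R^p$ be globally Lipschitz, let $Q$ and $C$ be symmetric positive definite, and let $M\ge2$. The processes $W,V,W^{(i)},V^{(i)}$ are independent standard Brownian motions, independent of all initial values. We fix $T>0$ and put
\[
h=T/n,\qquad t_k=kh,\qquad \eta(t)=\max\{t_k:t_k\le t\},\qquad \ell=\log(1/h).
\]

\smallskip\noindent
We write $\|\cdot\|$ for the Euclidean and the Frobenius norm. For ensembles $x=(x^{(1)},\dots,x^{(M)})$ and $x'$ with means $\bar x$ and $\bar x'$, let
\begin{gather*}
|x|_M^2=\frac1M\sum_{i=1}^M\|x^{(i)}\|^2,\qquad s(x)^2=\frac1{M-1}\sum_{i=1}^M\|x^{(i)}-\bar x\|^2,\\
\Cov(x,x')=\frac1{M-1}\sum_{i=1}^M(x^{(i)}-\bar x)(x'^{(i)}-\bar x')^T .
\end{gather*}
Functions and matrices act on an ensemble member by member, and a single vector is identified with a constant ensemble. We write $\mathbf W=(W^{(i)})_i$ and $\mathbf V=(V^{(i)})_i$. The gain in \eqref{enkbf} and the ensemble variance are
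\[
K(x)=\Cov(x,g(x))\,C^{-1},\qquad \V_t=s(X_t)^2 .
\]
Equation \eqref{enkbf} has a unique global strong solution \cite[Section 2.1]{L}.

\smallskip\noindent
The initial ensembles $X_0$ of the EnKBF and $X_0^a$ of the EnKF are assumed to satisfy, for some $a_0>0$ and some finite numbers $m_r$, $r\ge1$,
\begin{equation}\label{A}\tag{A}
\E\,\ee^{a_0\|\Xr_0\|^2}\le2,\qquad \E\,\ee^{a_0M|X_0|_M^2}\le2^M,\qquad \big\||X_0^a-X_0|_M\big\|_{L^r}\le m_r\sqrt h .
\end{equation}
This holds, for instance, if the signal and the members of $X_0^a=X_0$ are drawn independently from a Gaussian or compactly supported prior.

\smallskip\noindent
The symbols $c,\Cc,\lambda,h_0,R_0$ denote positive constants that may change from line to line. They may depend on $f,g,Q,C,T$, on the constants in \eqref{A} and on the order of the moment considered. \emph{They never depend on $h$ or $M$.} We always take $h\le1$.

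\section{The Ensemble Kalman Filter algorithm}\label{sec:algo}

\noindent
We study the algorithm of \cite{BLE} in the scaling of \cite{LS}, driven by the increments of the processes in \eqref{enkbf}.

\begin{algo}\label{algo}
For $k=1,\dots,n$, forecast step:
\[
X^f_{t_k}=X^a_{t_{k-1}}+hf\big(X^a_{t_{k-1}}\big)+Q^{\frac12}\big(\mathbf W_{t_k}-\mathbf W_{t_{k-1}}\big).
\]
Update step:
\[
X^a_{t_k}=X^f_{t_k}+K_k\Big(Y_{t_k}-Y_{t_{k-1}}+C^{\frac12}\big(\mathbf V_{t_k}-\mathbf V_{t_{k-1}}\big)-hg\big(X^f_{t_k}\big)\Big),
\]
where $K_k=K^h(X^f_{t_k})$ and $K^h(x)=\Cov(x,g(x))\big(C+h\Cov(g(x),g(x))\big)^{-1}$.
\end{algo}

\begin{remark}\label{eulerdata}
All results remain true if the data are generated by the Euler-Maruyama approximation of \eqref{signal} and \eqref{obs}. The one change needed is indicated after the proof of Proposition \ref{stability}.
\end{remark}

\section{The continuous time limit}\label{sec:results}

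\noindent
We consider the largest error on the grid and the error criterion of \cite{LS} without its weight:
\[
D_h=\max_{0\le k\le n}\big|X^a_{t_k}-X_{t_k}\big|_M,\qquad \mathcal E_q(h,M)=\sup_{t\le T}\Big\|\big|X^a_{\eta(t)}-X_t\big|_M\Big\|_{L^q}.
\]

\begin{theorem}\label{upper}
Consider Algorithm \ref{algo} with bounded $g$, assume \eqref{A}, and let $q\ge1$. There are $\lambda,c,\Cc,h_0$ such that the following holds for all $M\ge2$ and $h\le h_0$.
\begin{enumerate}
\item[(a)] With $w_t=\exp\big(-\lambda\int_0^t(1+\V_s)\dd s\big)$,
\[
\Big\|\max_k w_{t_k}\big|X^a_{t_k}-X_{t_k}\big|_M\Big\|_{L^q}+\sup_{t\le T}\Big\|w_t\big|X^a_{\eta(t)}-X_t\big|_M\Big\|_{L^q}\le\Cc\sqrt h .
\]
\item[(b)] Without any weight,
\[
\|D_h\|_{L^q}+\mathcal E_q(h,M)\le\Cc\Big(\sqrt h+\ee^{-cM(\log\ell)^2}\Big).
\]
\end{enumerate}
\end{theorem}

\noindent
For $q=2$, part (a) is \eqref{LSbound} with $\gamma=\frac12$ and $L=\lambda(1+\V)$. We ask for more integrability of the initial ensemble than \cite{LS}, where fourth moments are assumed. The proof of (a) uses only finitely many polynomial moments; the exponential moments in \eqref{A} enter in (b).

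\smallskip\noindent
To see that (b) is sharp, consider the example
\begin{equation}\label{example}
d=1,\quad p=3,\quad f=0,\quad Q=1,\quad C=\Id,\quad g(x)=(\tanh x,\cos x,\sin x)^T,
\end{equation}
with $\Xr_0,X^{(1)}_0,\dots,X^{(M)}_0$ independent standard normal and $X^a_0=X_0$. It satisfies \eqref{A} and the assumptions of \cite{LS}. Let $\mathcal H_h$ be the $\sigma$-field generated by the initial values, the whole paths of $W$, $V$ and $\mathbf V$, and the grid values $\mathbf W_{t_k}$. The output of Algorithm \ref{algo} is $\mathcal H_h$-measurable.

\begin{theorem}\label{lower}
In example \eqref{example} there are $c,\Cc,h_0$, depending only on $T$, such that the following holds for $h\le h_0$.
\begin{enumerate}
\item[(a)] If $2\le M\le\ell$, then every $\mathcal H_h$-measurable ensemble $\widetilde X$ satisfies
\[
\E\big|\widetilde X-X_T\big|_M\ge\ee^{-\Cc M(\log\ell)^2}.
\]
\item[(b)] For all $M\ge2$ and $q\ge1$,
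\[
\mathcal E_q(h,M)\ge c\Big(\sqrt h+\ee^{-\Cc M(\log\ell)^2}\Big).
\]
\end{enumerate}
Moreover, $\E\exp\big(\delta\int_0^T\V_s\dd s\big)=\infty$ for all $\delta>0$ and $M\ge2$. Thus \eqref{LScond} fails.
\end{theorem}

\noindent
The two theorems immediately give the ensemble size needed for a polynomial rate.

\begin{corollary}\label{threshold}
Let $q\ge1$.
\begin{enumerate}
\item[(a)] In the situation of Theorem \ref{upper}, $\mathcal E_q(h,M)\le\Cc\sqrt h$ whenever $h\le h_0$ and $M\ge\Cc\ell/(\log\ell)^2$.
\item[(b)] In example \eqref{example} with $M=M(h)$, one has $\mathcal E_q(h,M)=O(h^\varepsilon)$ for some $\varepsilon>0$ if and only if $\liminf_{h\to0}M(\log\ell)^2/\ell>0$.
\end{enumerate}
\end{corollary}

\noindent
For unbounded $g$ the ensemble variance can have heavy tails, as is known in the linear case \cite{BDM}. We therefore truncate the error.

\begin{theorem}\label{lipschitz}
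Consider Algorithm \ref{algo} with arbitrary Lipschitz $f$ and $g$, assume \eqref{A}, and let $q\ge1$. There are $c,\Cc,h_0$ such that for all $M\ge2$ and $h\le h_0$
\begin{equation}\label{lipbound}
\|D_h\wedge1\|_{L^q}\le\Cc\Big(\sqrt h+(\log\ell)^{-cM}\Big).
\end{equation}
Furthermore,
\[
\lim_{u\to\infty}\ \limsup_{h\to0}\ \sup_{M\ge2}\ \PP\big(D_h>u\sqrt h\big)=0,
\]
and for fixed $M$ and $\gamma<\frac12$, almost surely $D_h\le h^\gamma$ for all sufficiently small $h=T/n$.
\end{theorem}

\noindent
So the loss of rate in Theorem \ref{lower} is caused by rare events, and along typical paths the order is $\frac12$. We do not claim that the second term in \eqref{lipbound} is optimal.

\section{Proofs of Theorems \ref{upper}, \ref{lower} and \ref{lipschitz}}\label{sec:proofs}

\subsection{Preliminaries}

\noindent
Replacing $g$ and $Y$ by $C^{-1/2}g$ and $C^{-1/2}Y$ changes neither filter. From now on, including the appendices, we therefore take $C=\Id$. We write $y_t=g(\Xr_t)$.

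\begin{lemma}\label{gain}
For all ensembles $x,x'$,
\begin{gather*}
\|K^h(x)\|\le\|K(x)\|\le s(x)\,s(g(x))\le\Cc s(x)^2,\qquad \|K^h(x)-K(x)\|\le\Cc h\,s(x)^4,\\
\|K(x)-K(x')\|\le\Cc\big(s(x)+s(x')\big)|x-x'|_M .
\end{gather*}
If $g$ is bounded, then also $\|K(x)\|\le\Cc s(x)$.
\end{lemma}

\begin{proof}
The function $s$ is a seminorm with $s(x)\le\sqrt2|x|_M$, and $\|\Cov(x,x')\|\le s(x)s(x')$ by the Cauchy-Schwarz inequality. The identity
\begin{equation}\label{pairs}
\Cov(x,x')=\frac1{M(M-1)}\sum_{i<j}\big(x^{(i)}-x^{(j)}\big)\big(x'^{(i)}-x'^{(j)}\big)^T
\end{equation}
shows that $s(g(x))\le\|g\|_{\rm Lip}s(x)$. For bounded $g$ we also have $s(g(x))\le\sqrt2\|g\|_\infty$. With $\Gamma=\Cov(g(x),g(x))\ge0$, all claims now follow from
\begin{gather*}
K^h(x)=K(x)(\Id+h\Gamma)^{-1},\qquad K(x)-K^h(x)=hK^h(x)\Gamma,\\
K(x)-K(x')=\Cov(x-x',g(x'))+\Cov(x,g(x)-g(x')).\qedhere
\end{gather*}
\end{proof}

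\noindent
As in \cite{LS}, we interpolate the algorithm. For $t\in[t_{k-1},t_k]$ abbreviate $x^a=X^a_{t_{k-1}}$ and $x^f=X^f_{t_k}$, and set
\begin{equation}\label{embedding}
\widehat X_t=x^a+\int_{t_{k-1}}^t\Big(f(x^a)+K_k\big(y_s-g(x^f)\big)\Big)\dd s+Q^{\frac12}(\mathbf W_t-\mathbf W_{t_{k-1}})+\int_{t_{k-1}}^tK_k(\dd V_s+\dd\mathbf V_s).
\end{equation}
Then $\widehat X$ is continuous and $\widehat X_{t_k}=X^a_{t_k}$.

\smallskip\noindent
Since $K_k$ depends on $\mathbf W_{t_k}$, the process $\widehat X$ is not adapted to the natural filtration $(\mathcal F_t)$. Let $\mathcal G_t$ be generated by the initial values, the \emph{whole} paths of $W$ and $\mathbf W$, and the paths of $V$ and $\mathbf V$ up to time $t$. Then $V$ and $\mathbf V$ are $(\mathcal G_t)$-Brownian motions and $K_k$ is $\mathcal G_{t_{k-1}}$-measurable. The noise $\mathbf W$ cancels in the error $Z=\widehat X-X$, which is thus a $(\mathcal G_t)$-semimartingale:
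\begin{equation}\label{errorSDE}
\begin{gathered}
\dd Z_t=b_t\,\dd t+\delta_t(\dd V_t+\dd\mathbf V_t),\qquad \delta_t=K_k-K(X_t),\\
b_t=f(x^a)-f(X_t)+\delta_t\big(y_t-g(X_t)\big)-K_k\big(g(x^f)-g(X_t)\big).
\end{gathered}
\end{equation}
All upper bounds come from the following estimate, whose weight and right-hand side involve the continuous filter only. Put
\[
\Lambda_t=1+\V_t+(1+\V_t)^{\frac12}\,|y_t-g(X_t)|_M,\qquad X^*_t=1+\sup_{s\le t}\big(|X_s|_M+\|\Xr_s\|\big).
\]

\begin{proposition}\label{stability}
For $q\ge1$ there are $\lambda,\Cc$ such that for every $(\mathcal G_t)$-stopping time $\tau\le T$
\[
\Big\|\sup_{t\le\tau}\ee^{-\lambda\int_0^t\Lambda_s\dd s}\big(|Z_t|_M\wedge1\big)\Big\|_{L^q}\le\Cc\sqrt h\,\|X^*_\tau\|_{L^{20q}}^5 .
\]
\end{proposition}

\begin{proof}
Let $\sigma=\tau\wedge\inf\{t:|Z_t|_M\ge1\}$. For $t\in[t_{k-1},t_k)$ put
\[
\xi_t=1+\frac{|\mathbf W_{t_k}-\mathbf W_{t_{k-1}}|_M+|\mathbf W_t-\mathbf W_{t_{k-1}}|_M+|\mathbf V_t-\mathbf V_{t_{k-1}}|_M+\|V_t-V_{t_{k-1}}\|}{\sqrt h}
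\]
and $\zeta_t=\xi_tX^*_t\ge1$. By Jensen's inequality, every moment of $\xi_t$ is bounded uniformly in $t,h,M$.

\smallskip\noindent
Let $t<\sigma$. Then $|x^a|_M\le X^*_t$ and $|\widehat X_t|_M\le X^*_t$. The forecast step, Lemma \ref{gain} and \eqref{embedding} give successively
\[
|x^f-x^a|_M\le\Cc\sqrt h\,\zeta_t,\qquad \|K_k\|\le\Cc\zeta_t^2,\qquad |\widehat X_t-x^a|_M+|\widehat X_t-x^f|_M\le\Cc\sqrt h\,\zeta_t^3 .
\]
Applying Lemma \ref{gain} again, we get $\|K_k-K(\widehat X_t)\|\le\Cc\sqrt h\,\zeta_t^4$. Since $s(\widehat X_t)\le\V_t^{1/2}+\sqrt2$, it follows that
\[
\|\delta_t\|\le\Cc(1+\V_t)^{\frac12}|Z_t|_M+\Cc\sqrt h\,\zeta_t^4 .
\]
In the last term of $b_t$ we insert $g(\widehat X_t)$ and use $|Z_t|_M\le1$:
\[
\big|K_k\big(g(x^f)-g(X_t)\big)\big|_M\le\Cc\sqrt h\,\zeta_t^5+\Cc\big(\|K(X_t)\|+\|\delta_t\|\big)|Z_t|_M\le\Cc\sqrt h\,\zeta_t^5+\Cc(1+\V_t)|Z_t|_M .
\]
As $|y_t-g(X_t)|_M\le\Cc X^*_t$, we arrive at
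\[
|b_t|_M\le\Cc\big(\Lambda_t|Z_t|_M+\rho_t\big),\qquad \|\delta_t\|^2\le\Cc\big(\Lambda_t|Z_t|_M^2+\rho_t^2\big),\qquad \rho_t=\sqrt h\,\zeta_t^5 .
\]

\smallskip\noindent
Let $r=2q$. By It\^o's formula and Young's inequality, the drift of $|Z_t|_M^r$ before $\sigma$ is at most
\[
r|Z_t|_M^{r-1}|b_t|_M+r(r-1)|Z_t|_M^{r-2}\|\delta_t\|^2\le r\lambda\Lambda_t|Z_t|_M^r+\Cc\rho_t^r
\]
for a suitable $\lambda$. Let $\Phi_t=\exp(-r\lambda\int_0^t\Lambda_s\dd s)|Z_t|_M^r$. For every stopping time $\sigma'\le\sigma$, localization, Fatou's lemma and the Cauchy-Schwarz inequality yield
\[
\E\Phi_{\sigma'}\le\E|Z_0|_M^r+\Cc h^{r/2}\int_0^T\E\big[\xi_t^{5r}(X^*_\tau)^{5r}\big]\dd t\le\Cc h^{r/2}\|X^*_\tau\|_{L^{10r}}^{5r}=:m .
\]
Taking for $\sigma'$ a first passage time of $\Phi$, as in Lenglart's inequality \cite{Len}, we find $\PP(\sup_{t\le\sigma}\Phi_t>u)\le m/u$. Hence $\E\sup_{t\le\sigma}\Phi_t^{1/2}\le2\sqrt m$, which is the claim for the supremum over $t\le\sigma$. If $\sigma<t\le\tau$, then $|Z_t|_M\wedge1\le1\le|Z_\sigma|_M$, and the weight at $t$ is smaller than at $\sigma$. So these times do not increase the supremum.
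\end{proof}

\noindent
In the situation of Remark \ref{eulerdata}, $b_t$ contains the additional term $K_k\big(g(X^{{\rm ref},h}_{\eta(t)})-y_t\big)$, where $X^{{\rm ref},h}$ is the Euler-Maruyama signal. It suffices to add $h^{-1/2}\|X^{{\rm ref},h}_{\eta(t)}-\Xr_t\|$ to $\xi_t$. This variable has bounded moments because $f$ is Lipschitz.

\subsection{Proof of Theorems \ref{upper} and \ref{lipschitz}}

\noindent
Let $D=\sup_{t\le T}|Z_t|_M$, so that $D_h\le D$. For $R\ge1$ define
\[
\Omega_R=\Big\{\sup_{t\le T}\V_t<R\Big\},\qquad \tau_R=T\wedge\inf\{t:\V_t\ge R\}.
\]

\smallskip\noindent
\emph{Step 1: the weighted estimate.} Let $g$ be bounded. Then $\Lambda_t\le\Cc(1+\V_t)$. By Lemmas \ref{moments} and \ref{discrete}, all moments of $X^*_T$ and $D$ are bounded. We have
\begin{equation}\label{untruncate}
|Z_t|_M\le(|Z_t|_M\wedge1)(1+D).
\end{equation}
So Proposition \ref{stability}, with $\tau=T$ and exponent $2q$, and the Cauchy-Schwarz inequality give $\|\sup_tw_t|Z_t|_M\|_{L^q}\le\Cc\sqrt h$. Moreover,
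\begin{equation}\label{offgrid}
\big|X^a_{\eta(t)}-X_t\big|_M\le|Z_{\eta(t)}|_M+|X_{\eta(t)}-X_t|_M,
\end{equation}
and the last term is at most $\Cc\sqrt h$ in $L^q$ by Lemma \ref{moments}. As $w_t\le w_{\eta(t)}\le1$, this proves Theorem \ref{upper}(a).

\smallskip\noindent
\emph{Step 2: the error on $\Omega_R$.} We claim that for every $q\ge1$ and $R\ge1$
\begin{equation}\label{local}
\big\|(D\wedge1)\one_{\Omega_R}\big\|_{L^q}\le\sqrt h\,\ee^{F(R)},\qquad F(R)=\begin{cases}\Cc R&\text{if $g$ is bounded},\\ \ee^{\Cc R}&\text{in general}.\end{cases}
\end{equation}
For bounded $g$ this follows from Step 1. In general, on $\Omega_R$ we have $\tau_R=T$ and $\int_0^T\Lambda_s\dd s\le\Cc RX^*_{\tau_R}$. Proposition \ref{stability}, with $\tau=\tau_R$ and exponent $2q$, bounds the left-hand side of \eqref{local} by
\[
\Cc\sqrt h\,\|X^*_{\tau_R}\|_{L^{40q}}^5\,\big\|\exp(\Cc RX^*_{\tau_R})\big\|_{L^{2q}} .
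\]
By Lemma \ref{moments}, $\|X^*_{\tau_R}\|_{L^r}\le\sqrt r\,\ee^{\Cc R}$ for all $r\ge2$. So $X^*_{\tau_R}$ is sub-Gaussian, with $\E\exp(\theta X^*_{\tau_R})\le\exp(\Cc+\theta^2\ee^{\Cc R})$ for $\theta>0$. This proves \eqref{local}.

\smallskip\noindent
\emph{Step 3: summation over the levels.} Use \eqref{local} with exponent $2q$ and define $R_j$ by $F(R_j)=2^j$. By Lemma \ref{tails} there is a constant $j_0\ge3$ such that for $j\ge j_0$
\[
\PP(\Omega_{R_j}^c)^{\frac1{2q}}\le\ee^{-MH_j},\qquad H_j=\begin{cases}c\,j^2&\text{if $g$ is bounded},\\ c\log j&\text{in general}.\end{cases}
\]
In both cases $H_j/2^j$ is nonincreasing for $j\ge j_0$. Let $J$ be the largest integer with $2^J\le\ell/10$. For small $h$ we have $J>j_0$ and $J\ge\log\ell$. Split $\Omega$ into $\Omega_{R_{j_0}}$, the sets $\Omega_{R_{j+1}}\setminus\Omega_{R_j}$ for $j_0\le j<J$, and $\Omega_{R_J}^c$. The Cauchy-Schwarz inequality on the middle sets gives
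\[
\|D\wedge1\|_{L^q}\le\Cc\sqrt h+\sqrt h\sum_{j=j_0}^{J-1}\exp\big(2^{j+1}-MH_j\big)+\ee^{-MH_J}.
\]
If $MH_J\ge3\cdot2^J$, then $MH_j\ge3\cdot2^j$ for $j_0\le j\le J$, and the sum is at most $\sum_j\exp(-2^j)\le1$. If $MH_J<3\cdot2^J$, then the middle term is at most
\[
\sqrt h\,J\exp(2^J)\le\exp\big(-\tfrac\ell2+2\cdot2^J\big)\le\exp(-3\cdot2^J)\le\ee^{-MH_J}.
\]
In either case
\begin{equation}\label{truncated}
\|D\wedge1\|_{L^q}\le\Cc\sqrt h+2\ee^{-MH_J}.
\end{equation}

\smallskip\noindent
\emph{Step 4: conclusion.} In general $H_J\ge c\log\log\ell$, and \eqref{truncated} gives \eqref{lipbound}. For bounded $g$ we have $H_J\ge c(\log\ell)^2$, and $\|D\|_{L^q}\le\Cc\|D\wedge1\|_{L^{2q}}$ by \eqref{untruncate}. Together with \eqref{offgrid} this proves Theorem \ref{upper}(b).

\smallskip\noindent
If $u\sqrt h<1$, then \eqref{local} with $q=1$ gives $\PP(D_h>u\sqrt h)\le\PP(\Omega_R^c)+\ee^{F(R)}/u$. By Lemma \ref{tails}, the first term tends to zero as $R\to\infty$, uniformly in $M$. This proves the second assertion of Theorem \ref{lipschitz}. Finally, $\PP(\{D_h>h^\gamma\}\cap\Omega_R)\le\ee^{qF(R)}h^{q(1/2-\gamma)}$ for $0<\gamma<\frac12$ and $h<1$. For large $q$ this is summable along $h=T/n$. The sets $\Omega_R$ do not depend on $h$ and exhaust $\Omega$ up to a null set, so the Borel-Cantelli lemma gives the last assertion. \qed

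\subsection{Proof of Theorem \ref{lower}}

\noindent
We work in example \eqref{example}. An ensemble is now a vector $x=(x^1,\dots,x^M)\in\R^M$, and we regard $K(x)$ as a vector in $\R^3$. Its last two components are the real and imaginary parts of
\[
K^{\mathbb C}(x)=\frac1{M-1}\sum_{j=1}^M(x^j-\bar x)\,\ee^{\ii x^j}.
\]
We use ensembles consisting of two distant clusters,
\[
\T(r,\varepsilon)=\big\{x\in\R^M:\ |x^j-(-1)^jr|<\varepsilon r\ \text{ for all }j\big\}.
\]
For $r\ge2$ we have
\begin{equation}\label{geometry}
\frac r2\le\|K(x)\|\le4r\ \text{ on }\T(r,\tfrac14),\qquad \frac r3\le|x^j-\bar x|\le2r\ \text{ on }\T(r,\tfrac18).
\end{equation}
Indeed, in the representation \eqref{pairs} of $\Cov(x,\tanh x)$ all terms are nonnegative. At least $M(M-1)/4$ pairs have opposite signs, and each of them contributes at least $3r\tanh(3/2)\ge2r$ to the sum. This gives the lower bound on $\|K\|$. The upper bound follows from $s(x)\le\frac54\sqrt2\,r$ and $s(g(x))\le2$. The second statement follows from $|\bar x|\le(\frac13+\frac18)r$.

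\smallskip\noindent
We first prove (a), so let $2\le M\le\ell$. Put
\[
R=\ell^A,\qquad \vartheta=R^{-3/2},
\]
where the absolute constant $A$ will be chosen large, and then $h_0$ small. We write $u\lesssim v$ if $u\le\ell^mv$ for small $h$, with an absolute exponent $m$ that does not depend on $A$. This notation absorbs constants and fixed powers of $M$.

\smallskip\noindent
\emph{Step 1: two solutions.} Choose a grid point $a\ge T/2$ with $\vartheta\le T-a\le2\vartheta$, and let $b=a+h$. Let $W'$ be obtained from $W^{(1)}$ by replacing its Brownian bridge on $[a,b]$ by an independent copy. Let $X'$ solve \eqref{enkbf} with $W'$ in place of $W^{(1)}$ and all other inputs unchanged. The replacement does not affect the variables generating $\mathcal H_h$. Hence $(X_T,\widetilde X)$ and $(X'_T,\widetilde X)$ have the same law, and
\begin{equation}\label{symm}
\E\big|\widetilde X-X_T\big|_M\ge\frac1{2\sqrt M}\,\E\|Z_T\|,\qquad\text{where now } Z=X-X'.
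\end{equation}

\smallskip\noindent
In Steps 2 to 4 we condition on $\mathcal F_a$ and assume that $x=X_a=X'_a$ lies in $\T(R,\frac18)$. We write $\PP_a$ and $\E_a$ for the conditional probability and expectation. All estimates are uniform in $x$, and they use only that $\|y_t\|\le\sqrt2$. The coefficients of \eqref{enkbf} grow linearly, so for each fixed $r\ge2$
\begin{equation}\label{displacement}
\Big\|\sup_{a\le s\le t}\big(\|X_s-x\|+\|X'_s-x\|\big)\Big\|_{L^r(\PP_a)}\lesssim R\sqrt{t-a}.
\end{equation}
Let $B=W^{(1)}-W'$, which vanishes outside $(a,b)$. Then
\begin{equation}\label{twopoint}
\begin{gathered}
Z^j_t=\one_{\{j=1\}}B_t+\int_a^t\nu^j_s\,\dd s+\int_a^t\Delta_s\cdot\big(\dd V_s+\dd V^{(j)}_s\big),\qquad \Delta=K(X)-K(X'),\\
\nu^j=\Delta\cdot\big(y-g(X'^j)\big)-K(X)\cdot\big(g(X^j)-g(X'^j)\big).
\end{gathered}
\end{equation}
Let $\Sigma=\Id+(1)_{j,l=1}^M$, the covariance of the noises $V+V^{(j)}$ in each component, and put $\widetilde Z=\Sigma^{-1/2}Z$. Then $\|\widetilde Z\|\le\|Z\|\le\sqrt{M+1}\,\|\widetilde Z\|$.

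\smallskip\noindent
\emph{Step 2: the solutions separate.} We show that for small $h$
\begin{equation}\label{seed}
\PP_a\big(\|\widetilde Z_b\|\ge h^2\big)\ge\tfrac12 .
\end{equation}
In this step we use the filtration $(\mathcal G_t)$ enlarged by the path of $W'$. We write $O(h^\theta)$ for a term whose $L^r(\PP_a)$-norm, for each fixed $r$ and uniformly in $t\in[a,b]$, is at most $h^\theta$ times a power of $R$.

The first two derivatives of $K$ at a point $v$ are $\lesssim1+\|v\|$. By \eqref{displacement}, the terms $X_t-x$, $X'_t-x$, $\Delta_t$ and $\nu_t$ are therefore $O(h^{1/2})$. So \eqref{twopoint} gives $Z^j_t=\one_{\{j=1\}}B_t+O(h)$. Taylor expansion of $K$ at $x$ then gives $\Delta_t=B_t\,\partial_1K(x)+O(h)$. Inserting this into \eqref{twopoint} and using $B_b=0$, we obtain
\[
Z^1_b=\int_a^bB_t\,\partial_1K(x)\cdot\big(\dd V_t+\dd V^{(1)}_t\big)+O(h^{3/2}).
\]
Given $B$, the integral is centered Gaussian with variance $2\|\partial_1K(x)\|^2\int_a^bB_t^2\dd t$. By scaling it has the law of $h\|\partial_1K(x)\|\chi$, where $\chi$ has a fixed law without an atom at $0$. By \eqref{geometry},
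\[
\|\partial_1K(x)\|\ge|\partial_1K^{\mathbb C}(x)|\ge\frac{|x^1-\bar x|-2}{M-1}\ge1 .
\]
Since $R$ is a power of $\log(1/h)$, it follows that $\PP_a(|Z^1_b|\ge h^{5/4})\to1$ uniformly as $h\to0$. This proves \eqref{seed}.

\smallskip\noindent
\emph{Step 3: the separation is amplified.} For $t\ge b$ we use the natural filtration enlarged by the new bridge, and denote it by $(\mathcal F'_t)$. Define
\[
\sigma_1=\inf\{t\ge b:\|\widetilde Z_t\|\ge R^{-1/4}\},\qquad \sigma_2=\inf\{t\ge b:\|X_t-x\|\ge R^{1/2}\},
\]
and $\sigma=\sigma_1\wedge\sigma_2\wedge T$. Our goal is
\begin{equation}\label{hit}
\PP_a(\sigma_1\le T)\ge\tfrac1{40}.
\end{equation}
By \eqref{displacement} and Chebyshev's inequality,
\begin{equation}\label{exit}
\PP_a(\sigma_2\le T)\lesssim R\vartheta=R^{-1/2}.
\end{equation}

For $b\le t<\sigma$ we have $X_t\in\T(R,\frac14)$. Writing $K=K(X_t)$, we thus have $R/2\le\|K\|\le4R$. The drift of $X$ is $\lesssim R$, and $\|\nu\|\lesssim R\|\widetilde Z\|$ by Lemma \ref{gain}. The covariations are
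\begin{equation}\label{brackets}
\dd\langle X,X\rangle=(\|K\|^2\Sigma+\Id)\,\dd t,\quad \dd\langle X,Z\rangle=(K\cdot\Delta)\,\Sigma\,\dd t,\quad \dd\langle Z,Z\rangle=\|\Delta\|^2\Sigma\,\dd t .
\end{equation}
Let $\alpha=1/\ell$ and, as long as $Z\ne0$,
\[
\varphi=\|\widetilde Z\|^\alpha,\qquad u=\|\Delta\|/\|\widetilde Z\| .
\]
We write $\mathcal L$ for the drift of a process. The martingale part of $\widetilde Z$ has covariation $\|\Delta\|^2\Id\,\dd t$, so its contribution to $\mathcal L\varphi$ is $\frac\alpha2(\alpha+M-2)u^2\varphi$. As $M\ge2$, we get
\begin{equation}\label{Lphi}
\mathcal L\varphi\ge\Big(\frac{\alpha^2}2u^2-NR\Big)\varphi .
\end{equation}
Here and below $N=\ell^m$, with an absolute $m$ large enough to dominate all the factors hidden in $\lesssim$.

The quantity $u$ may be small at a given time, so we need a corrector to exploit that it is large on average. Put $\beta_j=(x^j-\bar x)/R$, so that $\frac13\le|\beta_j|\le2$ by \eqref{geometry}. For $v,z\in\R^M$ with $z\ne0$ define
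\[
S(v,z)=\sum_{j=1}^M\beta_jz^j\ee^{\ii v^j},\qquad \psi(v,z)=\|\Sigma^{-1/2}z\|^{\alpha-2}\,|S(v,z)|^2 .
\]
Without arguments, $S$ and $\psi$ are evaluated at $(X_t,Z_t)$. We have
\[
(M-1)\big(K^{\mathbb C}(X)-K^{\mathbb C}(X')\big)=\sum_j(X^j-\bar X)\,\ee^{\ii X^j}\big(1-\ee^{-\ii Z^j}\big)+\sum_j(Z^j-\bar Z)\,\ee^{\ii X'^j}.
\]
Before $\sigma$ we have $|X^j-\bar X-R\beta_j|\le2R^{1/2}$, and always $|1-\ee^{-\ii Z^j}-\ii Z^j|\le(Z^j)^2$. So the right-hand side differs from $\ii RS$ by $\lesssim R^{1/2}\|Z\|+R\|Z\|^2\lesssim R^{3/4}\|\widetilde Z\|$. Therefore
\begin{equation}\label{Sbound}
R^2|S|^2\lesssim\big(u^2+R^{3/2}\big)\|\widetilde Z\|^2 .
\end{equation}

The function $|S(v,z)|^2=\sum_{j,l}\beta_j\beta_lz^jz^l\cos(v^j-v^l)$ is unchanged by a common shift of all $v^j$. Consequently
\begin{equation}\label{corrector}
\frac12\sum_{j,l}\Sigma_{jl}\,\partial_{v^j}\partial_{v^l}|S|^2=\frac12\sum_j\partial^2_{v^j}|S|^2=\sum_j\beta_j^2(z^j)^2-|S|^2 .
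\end{equation}
Apply It\^o's formula to $\psi$. By \eqref{corrector}, the part $\|K\|^2\Sigma$ of the first covariation in \eqref{brackets} contributes
\[
\|K\|^2\|\widetilde Z\|^{\alpha-2}\Big(\sum_j\beta_j^2(Z^j)^2-|S|^2\Big)\ge\frac{R^2}{36}\,\varphi-16R^2\|\widetilde Z\|^{\alpha-2}|S|^2 .
\]
Every partial derivative of $\psi$ of total order at most two, with $k$ of the differentiations in $z$, is $\lesssim\|\Sigma^{-1/2}z\|^{\alpha-k}$. So the two drift terms contribute $\lesssim R\varphi$ in absolute value, the identity matrix in \eqref{brackets} contributes $\lesssim\varphi$, and the other two covariations contribute $\lesssim Ru\varphi$ and $\lesssim u^2\varphi$. With \eqref{Sbound} we obtain $0\le\psi\le N\varphi$ and, for $A$ large,
\begin{equation}\label{Lpsi}
\mathcal L\psi\ge\Big(\frac{R^2}{36}-N\big(R^{3/2}+Ru+u^2\big)\Big)\varphi\ge\Big(\frac{R^2}{72}-37N^2u^2\Big)\varphi .
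\end{equation}
In the last step we used $NRu\le R^2/144+36N^2u^2$ and $NR^{3/2}\le R^2/144$.

Now let $\kappa=\alpha^2/(74N^2)$ and $\Psi=\varphi+\kappa\psi$, so that $\varphi\le\Psi\le2\varphi$. When \eqref{Lphi} and $\kappa$ times \eqref{Lpsi} are added, the terms in $u^2$ cancel. For $A$ large,
\[
\mathcal L\Psi\ge\Big(\frac{\kappa R^2}{72}-NR\Big)\varphi\ge R^{7/4}\,\Psi .
\]
Thus $\exp(-R^{7/4}(t-b))\Psi_t$ is a local submartingale until $\sigma$, as long as $Z\ne0$.

On the event $\{h^2\le\|\widetilde Z_b\|<R^{-1/4}\}$ we have $\Psi_b\ge h^{2/\ell}=\ee^{-2}$, and $\Psi\le2$ until $\sigma$. Stop at $\sigma$ or when $\|\widetilde Z\|$ first falls to $\varepsilon$. The second alternative contributes at most $2\varepsilon^\alpha$, which vanishes as $\varepsilon\to0$. Since $T-b\ge\vartheta/2$, optional stopping gives
\[
\ee^{-2}\le2\,\PP(\sigma_1\le T\mid\mathcal F'_b)+2\,\PP(\sigma_2\le T\mid\mathcal F'_b)+2\exp\big(-\tfrac12R^{1/4}\big).
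\]
This inequality also holds if $\|\widetilde Z_b\|\ge R^{-1/4}$, for then $\sigma_1=b$. We integrate it over the event in \eqref{seed} and use \eqref{exit}. As $\ee^{-2}/4>1/40$, we obtain \eqref{hit} for $A$ large and $h$ small.

\smallskip\noindent
\emph{Step 4: the separation persists.} The stochastic integrals in \eqref{twopoint} are martingales. By optional stopping and Jensen's inequality,
\[
\E_a\|Z_T\|\ge\E_a\|Z_{\sigma_1\wedge T}\|-\E_a\int_b^T\|\nu_t\|\,\dd t .
\]
The first term is at least $R^{-1/4}/40$ by \eqref{hit}. Since $g$ is bounded, $\|\nu\|\lesssim\|X\|+\|X'\|$ at all times. By \eqref{displacement} the second term is therefore $\lesssim R\vartheta=R^{-1/2}$. For $A$ large we conclude that
\[
\E_a\|Z_T\|\ge\tfrac1{80}R^{-1/4}\qquad\text{on }\{X_a\in\T(R,\tfrac18)\}.
\]
We now fix $A$. By Lemma \ref{tube}, the event on the right has probability at least $\exp(-\Cc M(\log R)^2)$. Since $\log R=A\log\ell$, part (a) follows from \eqref{symm}.

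\smallskip\noindent
\emph{Step 5: the remaining assertions.} Let $M\ge2$ be arbitrary and $t=h/2$, so that $X^a_{\eta(t)}=X_0$. By Lemmas \ref{gain} and \ref{moments}, the drift part of $X_t-X_0$ is at most $\Cc h$ in $L^1$, and its martingale part $I$ satisfies $\E|I|_M^4\le\Cc h^2$. Also $\E|I|_M^2\ge h/2$, because $Q=1$. H\"older's inequality
\[
\E|I|_M^2\le\big(\E|I|_M\big)^{2/3}\big(\E|I|_M^4\big)^{1/3}
\]
gives $\E|I|_M\ge c\sqrt h$. Hence $\mathcal E_q(h,M)\ge c\sqrt h$ for small $h$. If $M\le\ell$, we combine this with (a) for $\widetilde X=X^a_T$. If $M>\ell$, the second term in (b) is at most $\sqrt h$. This proves (b).

Finally, apply Lemma \ref{tube} with $a=T$ and arbitrary $R\ge4$. On its event, \eqref{geometry} gives $\V_t\ge r(t)^2/9\ge2R/9$ for $t\ge T/2$. So
\[
\E\exp\Big(\delta\int_0^T\V_s\dd s\Big)\ge\exp\Big(\frac{\delta TR}9-\Cc M(\log R)^2\Big),
\]
and the right-hand side tends to infinity with $R$. \qed

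\begin{remark}
The proof of (a) only needs one interval $[a,a+h]$, with $\vartheta\le T-a\le2\vartheta$, whose interior contains no evaluation point of $W^{(1)}$. For $n$ arbitrary deterministic points and large $n$, such an interval exists with $h=n^{-2}$. So non-uniform deterministic grids do not improve the rate.
\end{remark}

\section{Conclusion and Outlook}

\noindent
For bounded observation maps, the worst-case error in the continuous time limit of the classical EnKF is given by \eqref{rate}, jointly in the stepsize and the ensemble size, up to constant factors and the constant in the exponent. The exponential moment condition \eqref{LScond} is false in general, and so is the polynomial rate that it would imply. The order $\frac12$ nevertheless holds in probability for all Lipschitz coefficients. For bounded $g$ it holds in every $L^q$ as soon as $M$ is at least a multiple of $\log(1/h)/(\log\log(1/h))^2$.

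\smallskip\noindent
Some questions remain. We have not determined the best constant in the exponent. For unbounded $g$ there is a gap between \eqref{lipbound} and the lower bound of Theorem \ref{lower}; the additional loss in our proof comes from the control of the ensemble mean in Lemma \ref{moments}. Finally, Theorem \ref{lower} does not cover adaptive methods, which could refine the grid on the rare occasions when the ensemble variance is large.

\appendix

\section{Control of the continuous-time processes}\label{app:cont}

\subsection{Upper bounds}

\begin{lemma}\label{tails}
Under \eqref{A}, for $R\ge R_0$,
\[
\PP\Big(\sup_{t\le T}\V_t\ge R\Big)\le R^{-M/4}.
\]
If $g$ is bounded, this probability is also at most $\exp(-cM(\log R)^2)$.
\end{lemma}

\begin{proof}
Write $K=K(X_t)$. As in \cite[Appendix A]{LS}, It\^o's formula gives
\[
\dd\V_t=\big(2\tr\Cov(f(X_t),X_t)+\tr Q-\|K\|^2\big)\dd t+\dd\mathcal N_t,
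\]
where
\[
\dd\mathcal N_t=\frac2{M-1}\sum_{i=1}^M\Big\langle X^{(i)}_t-\bar X_t,\ Q^{\frac12}\dd W^{(i)}_t+K\dd V^{(i)}_t\Big\rangle .
\]
With $U=1+\V$, the drift is at most $\Cc U-\|K\|^2$. By independence of the noises,
\begin{equation}\label{qv}
\dd\langle\mathcal N\rangle_t\le\frac4{M-1}\,\V_t\big(\|Q\|+\|K\|^2\big)\dd t .
\end{equation}
For $r=M/2$, the drift of $U^r$ is therefore at most
\[
rU^{r-1}\Big(\Cc U-\|K\|^2+\frac{M-2}{M-1}\big(\|Q\|+\|K\|^2\big)\Big)\le\Cc MU^r .
\]
So $\ee^{-\Cc Mt}U_t^{M/2}$ is a nonnegative supermartingale. Since $\V_0\le2|X_0|_M^2$, assumption \eqref{A} gives $\E U_0^{M/2}\le\Cc^M$. The maximal inequality yields $\PP(\sup_{t\le T}U_t\ge R)\le(\Cc/R)^{M/2}$, which proves the first claim.

If $g$ is bounded, then $\|K\|^2\le\Cc\V_t$. By It\^o's formula and \eqref{qv},
\[
\log U_t\le\log U_0+\Cc+\int_0^tU_s^{-1}\dd\mathcal N_s,
\]
where the martingale has quadratic variation at most $\Cc/M$ on $[0,T]$. By the exponential martingale inequality, it exceeds $\frac12\log R-\Cc$ with probability at most $\exp(-cM(\log R)^2)$ for $R\ge R_0$. By \eqref{A}, $\PP(U_0\ge\sqrt R)\le2^M\exp(-a_0M(\sqrt R-1)/2)$. Adding the two bounds and adjusting $c$ and $R_0$ proves the second claim.
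\end{proof}

\begin{lemma}\label{moments}
Assume \eqref{A}. For all $R\ge1$ and $r\ge2$,
\[
\|X^*_{\tau_R}\|_{L^r}\le\sqrt r\,\ee^{\Cc R},
\]
with $\Cc$ independent of $r$ and $R$. If $g$ is bounded, then for each $r\ge2$ and $s,t\le T$
\[
\|X^*_T\|_{L^r}\le\Cc,\qquad \big\||X_t-X_s|_M\big\|_{L^r}\le\Cc\sqrt{|t-s|}.
\]
\end{lemma}

\begin{proof}
We use martingale inequalities in the Euclidean space $(\R^{dM},|\cdot|_M)$, with constants that do not depend on the dimension. In particular, let $I$ be a continuous martingale with $I_0=0$ whose total quadratic variation grows at rate at most $k^2$. It\^o's formula gives $\||I_T|_M\|_{L^r}^2\le(r-1)k^2T$, and Doob's inequality then gives $\|\sup_{t\le T}|I_t|_M\|_{L^r}\le2k\sqrt{rT}$.

Before $\tau_R$ we have $\|K(X_t)\|\le\Cc R$. Let $I_t=\int_0^{t\wedge\tau_R}K(X_s)(\dd V_s+\dd\mathbf V_s)$. Gronwall's lemma, applied pathwise to \eqref{signal} and \eqref{enkbf}, gives
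\[
X^*_{\tau_R}\le\ee^{\Cc R}\Big(1+|X_0|_M+\|\Xr_0\|+\sup_{t\le T}\big(\|W_t\|+|\mathbf W_t|_M+|I_t|_M\big)\Big).
\]
By \eqref{A} and Jensen's inequality, $\E\exp(a_0|X_0|_M^2)\le2$. So every term in the bracket has $L^r$-norm at most $\Cc R\sqrt r$, and the first claim follows.

If $g$ is bounded, then by Lemma \ref{gain} the drift and the diffusion coefficient of \eqref{enkbf} are bounded by $\Cc(1+|X_t|_M)$ in the corresponding norms. The other claims follow from the Burkholder-Davis-Gundy inequality and Gronwall's lemma.
\end{proof}

\subsection{A lower bound}

\begin{lemma}\label{tube}
In example \eqref{example}, let $R\ge4$, $a\in[T/2,T]$ and $r(t)=2(R/2)^{t/a}$. Then for all $M\ge2$
\[
\PP\Big(X_t\in\T\big(r(t),\tfrac18\big)\text{ for all }t\le a\Big)\ge\exp\big(-\Cc M(\log R)^2\big),
\]
where $\Cc$ depends only on $T$.
\end{lemma}

\begin{proof}
Put $\mu=a^{-1}\log(R/2)$ and $\zeta^j_t=X^j_t/r(t)-(-1)^j$. Let $\sigma$ be the first time at which $|\zeta^j_t|\ge\frac18$ for some $j$. Before $\sigma$, we have $k:=\|K(X_t)\|/r(t)\in[\frac12,4]$ by \eqref{geometry}. The drift of $\zeta^j$ is
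\[
b_j=\frac{-\mu X^j+K(X)\cdot(y-g(X^j))}{r(t)},\qquad |b_j|\le2\mu+12,
\]
and
\[
\dd\langle\zeta^j,\zeta^l\rangle=\big(k^2+v\one_{\{j=l\}}\big)\dd t,\qquad v=k^2+r(t)^{-2}\in[\tfrac14,17].
\]
Let $\omega=4\pi$. Define $\Pi_t=\prod_j\cos^4(\omega\zeta^j_t)$ for $t<\sigma$ and $\Pi_t=0$ for $t\ge\sigma$. This process is continuous and takes values in $[0,1]$. With $\theta_j=\tan(\omega\zeta^j)$, It\^o's formula shows that before $\sigma$ its drift, divided by $\Pi$, equals
\[
-4\omega\sum_jb_j\theta_j+v\omega^2\sum_j(6\theta_j^2-2)+k^2\omega^2\Big(8\Big(\sum_j\theta_j\Big)^2-2\sum_j(1+\theta_j^2)\Big).
\]
We discard the square of the sum and use $k^2\le v$. The expression is then at least
\[
\sum_j\big(4v\omega^2\theta_j^2-4\omega|b_j\theta_j|-4v\omega^2\big)\ge-\sum_j\Big(\frac{b_j^2}v+4v\omega^2\Big)\ge-\Cc M(1+\mu^2).
\]
Thus $\exp(\Cc M(1+\mu^2)t)\,\Pi_t$ is a bounded submartingale on $[0,a]$, and
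\[
\PP(\sigma>a)\ge\E\Pi_a\ge\exp\big(-\Cc M(1+\mu^2)a\big)\,\E\Pi_0 .
\]
The initial members are independent standard normal, so $\E\Pi_0\ge c^M$. As $1+\mu^2\le\Cc(\log R)^2$, the claim follows.
\end{proof}

\section{Control of the discrete-time processes}\label{app:disc}

\begin{lemma}\label{discrete}
If $g$ is bounded and \eqref{A} holds, then $\|\sup_{t\le T}|\widehat X_t|_M\|_{L^r}\le\Cc$ for each $r\ge2$.
\end{lemma}

\begin{proof}
The process $G_t=1+\sup_{s\le t}|\widehat X_s|_M+\sup_{s\le T}|\mathbf W_s|_M$ is $(\mathcal G_t)$-adapted, and $\E G_0^r\le\Cc$. The forecast step gives $|X^f_{t_k}|_M\le\Cc G_{t_{k-1}}$. Hence $\|K_k\|\le\Cc G_{t_{k-1}}$ by Lemma \ref{gain}, and induction on $k$ shows that $\E G_T^r<\infty$. By \eqref{embedding}, $\widehat X-Q^{1/2}\mathbf W$ is an It\^o process for $(\mathcal G_t)$ whose drift and diffusion coefficient are bounded by $\Cc G_t$. The Burkholder-Davis-Gundy inequality gives $\E G_t^r\le\Cc+\Cc\int_0^t\E G_s^r\,\dd s$, and Gronwall's lemma completes the proof.
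\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} P.~H. Baxendale and D.~W. Stroock, \emph{Large deviations and stochastic flows of diffeomorphisms}, Probab. Theory Related Fields 80 (1988), 169--215.

\bibitem{BDM} A.~N. Bishop and P. Del Moral, \emph{On the mathematical theory of ensemble (linear-Gaussian) Kalman-Bucy filtering}, Math. Control Signals Systems 35 (2023), 835--903.

\bibitem{BSW} D. Bl\"omker, C. Schillings and P. Wacker, \emph{A strongly convergent numerical scheme from ensemble Kalman inversion}, SIAM J. Numer. Anal. 56 (2018), 2537--2562.

\bibitem{BSWW} D. Bl\"omker, C. Schillings, P. Wacker and S. Weissmann, \emph{Continuous time limit of the stochastic ensemble Kalman inversion: strong convergence analysis}, SIAM J. Numer. Anal. 60 (2022), 3181--3215.

\bibitem{BLE} G. Burgers, P.~J. van Leeuwen and G. Evensen, \emph{Analysis scheme in the ensemble Kalman filter}, Monthly Weather Review 126 (1998), 1719--1724.

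\bibitem{CC} J.~M.~C. Clark and R.~J. Cameron, \emph{The maximum rate of convergence of discrete approximations for stochastic differential equations}, Lecture Notes in Control and Information Sciences 25, Springer, 1980, 162--171.

\bibitem{HHJ} M. Hairer, M. Hutzenthaler and A. Jentzen, \emph{Loss of regularity for Kolmogorov equations}, Ann. Probab. 43 (2015), 468--527.

\bibitem{HMS} D.~J. Higham, X. Mao and A.~M. Stuart, \emph{Strong convergence of Euler-type methods for nonlinear stochastic differential equations}, SIAM J. Numer. Anal. 40 (2002), 1041--1063.

\bibitem{JMY} A. Jentzen, T. M\"uller-Gronbach and L. Yaroslavtseva, \emph{On stochastic differential equations with arbitrary slow convergence rates for strong approximation}, Commun. Math. Sci. 14 (2016); arXiv:1506.02828.

\bibitem{KLS} D.~T.~B. Kelly, K.~J.~H. Law and A.~M. Stuart, \emph{Well-posedness and accuracy of the ensemble Kalman filter in discrete and continuous time}, Nonlinearity 27 (2014); arXiv:1310.3167.

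\bibitem{L} T. Lange, \emph{Derivation of Ensemble Kalman-Bucy Filters with unbounded nonlinear coefficients}, Nonlinearity 35 (2022); arXiv:2012.07572.

\bibitem{LS} T. Lange and W. Stannat, \emph{On the continuous time limit of the Ensemble Kalman Filter}, Math. Comp. 90 (2021), 233--265. Statements are quoted from arXiv:1901.05204.

\bibitem{LS2} T. Lange and W. Stannat, \emph{On the continuous time limit of Ensemble Square Root Filters}, Commun. Math. Sci. 19 (2021), 1855--1880.

\bibitem{Len} E. Lenglart, \emph{Relation de domination entre deux processus}, Ann. Inst. H. Poincar\'e Sect. B 13 (1977), 171--179.

\bibitem{MY1} T. M\"uller-Gronbach and L. Yaroslavtseva, \emph{A note on strong approximation of SDEs with smooth coefficients that have at most linearly growing derivatives}, arXiv:1707.08818.

\bibitem{MY2} T. M\"uller-Gronbach and L. Yaroslavtseva, \emph{Sharp lower error bounds for strong approximation of SDEs with discontinuous drift coefficient by coupling of noise}, arXiv:2010.00915.

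\bibitem{PSV} G.~C. Papanicolaou, D. Stroock and S.~R.~S. Varadhan, \emph{Martingale approach to some limit theorems}, Duke Turbulence Conference, Duke Univ. Math. Ser. III, 1977.

\end{thebibliography}

\end{document}
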